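\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal pointwise rates for supersmooth regression on Gaussian functional covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate an infinitely differentiable regression function at a fixed curve when the covariate is a Gaussian element of a Hilbert space. For every injective covariance operator and every site, the minimax exponent of the squared error is shown to be $\min\{q,2(1-p)/(2-p)\}$, where $p$ measures the summability of the eigenvalues and $q$ the regularity of the site. This holds for analytic functions and for all Gevrey orders below an explicit threshold, above which no polynomial rate is possible. The exponent is achieved by one estimator, which requires neither a basis nor the mean and covariance of the covariate. Under exponential eigenvalue decay the rate is almost parametric, and we determine the logarithm of the extra factor, including its constant.
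\end{abstract}

\section{Introduction}

Suppose that the i.i.d.\ pairs $(X_j,Y_j)$, $j=1,\ldots,n$, obey
\begin{equation}\label{model}
Y_j=g(X_j)+\varepsilon_j,\qquad E(\varepsilon_j\mid X_j)=0,\qquad E(\varepsilon_j^2\mid X_j)\le\sigma^2,
\end{equation}
with covariates in $L_2([0,1])$. Our target is $g(x)$ for a given curve $x$. Let ${\cal N}$ be the open ball of radius $\delta$ around $x$. For $\theta\ge0$ and fixed $M,R>0$, let ${\cal G}_\theta$ consist of the measurable functions whose Fr\'echet derivatives of all orders exist on ${\cal N}$ and satisfy, in multilinear operator norm,
\begin{equation}\label{class}
\sup_{v\in{\cal N}}\|g^{(k)}(v;\cdot)\|\le MR^k(k!)^\theta,\qquad k\ge0.
\end{equation}
Nothing is assumed outside ${\cal N}$. The case $\theta=1$ describes analytic functions, and $\theta>1$ gives the Gevrey classes.

For linear $g$, polynomial rates of prediction at a fixed curve are due to \cite{CH06}; the quadratic model is treated in \cite{YM10}. Without such structure (see \cite{FV06}), finite smoothness permits only subpolynomial rates \cite{M12,M16}. Polynomial rates in global losses are known for holomorphic maps \cite{RWZ24,HWZ26} and under restrictions on the interactions between scores \cite{JM26}; see \cite{IS05} for infinitely many variables in white noise. The lower bounds of \cite{HWZ26} concern uniformly distributed scores, and the Gaussian case is named there as a direction for further work.

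The closest work is that of Jirak, Kneip, Meister and Pahl \cite{JKMP25}. They bound the pointwise error of a local polynomial estimator and deduce a polynomial rate over ${\cal G}_0$ with $R=1$. Their design condition is verified for Gaussian covariates, with the eigenbasis given and the site satisfying $z_j^2\le C\lambda_j$ in the notation below. The eigenvalues must decay like $\exp(-Cj^\gamma)$ with $\gamma$ large (their tuning conditions force $\gamma>5$), the resulting exponent is smaller than one, and no lower bound is given. Brownian motion, like every process with polynomially decaying eigenvalues, is excluded.

Here we find the optimal exponent for Gaussian covariates in general. Let $X_1$ have the law $P=N(\mu,\Gamma)$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots>0$ and eigenbasis $(\varphi_j)$. Put $z_j=\langle\mu-x,\varphi_j\rangle$ and
\begin{gather}
p=\inf\Big\{t\in(0,1]:\sum_j\lambda_j^t<\infty\Big\},\qquad
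q=\sup\Big\{t\in[0,1]:\sum_jz_j^2\lambda_j^{-t}<\infty\Big\},\nonumber\\
\kappa^*=\min\Big\{q,\ \frac{2(1-p)}{2-p}\Big\}.\label{kappa}
\end{gather}
We prove that the minimax exponent of the squared error is $\kappa^*$ if $(2\theta-1)\max\{p,1-q\}<1$, and zero if this product exceeds one. The lower bound for $\kappa^*$ uses only polynomials of degree two. In terms of exponents, the nonparametric problem is therefore no harder than quadratic regression. In the Gaussian setting of \cite{JKMP25} we obtain $\kappa^*=1$ for all $\gamma>0$ and all $\theta$. For Brownian motion the exponent is $1/2$ at almost every site and $2/3$ at smooth sites. We also cover covariates which are merely comparable to a Gaussian law near $x$, when $p\le1/2$. Other non-Gaussian designs admitted in \cite{JKMP25} are not treated.

Our estimator continues Nadaraya--Watson estimators analytically in a complex smoothing parameter. The continuation formula is of the classical Carleman type \cite{A93}, a constructive form of the three-lines theorem; that theorem has been used for minimax bounds in other models, see \cite{PW19}. Adaptation follows Lepski's principle \cite{L90}, and the non-Gaussian extension uses the minimax linear estimator of \cite{D94}.

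Section \ref{Meth} defines the estimator and Section \ref{GAUB} bounds its error for general tuning parameters. The optimal rates are stated in Section \ref{PCR}. All proofs are collected in Section \ref{Proofs}.

\section{Methodology}\label{Meth}

Write $L=\log n$, $\bar\theta=\max\{\theta,1\}$ and $h=L^{1-2\bar\theta}/\log L$. To localize, we keep each observation independently with probability $\exp\{-\|X_j-x\|^2/(2h)\}$. The overall retention probability $\pi_h$ satisfies
\begin{equation}\label{pih}
2\log(1/\pi_h)=\sum_j\log(1+\lambda_j/h)+\sum_jz_j^2/(\lambda_j+h).
\end{equation}
For the retained data put $Z_j=(X_j-x)/\sqrt h$ and $Y_j^*=Y_j1_{\cal N}(X_j)$. Given their number $n'$, these pairs are i.i.d., and $Z_j$ has the law $P_h=N(y,A)$, where
\[
A=\Gamma(\Gamma+h)^{-1},\qquad y=\sqrt h\,(\Gamma+h)^{-1}(\mu-x).
\]
The eigenvalues $a_j$ of $A$ and the coordinates $y_j$ of $y$ satisfy
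\begin{equation}\label{ay}
a_j\le\min\{1,\lambda_j/h\},\qquad y_j^2/a_j\le z_j^2/\lambda_j.
\end{equation}

To motivate the next step, consider the formal Gaussian laws with mean $y-(A/4)^{\zeta/2}y$ and covariance $A-(A/4)^{c\zeta}A$, for complex $\zeta$. At $\zeta=0$ we get the point mass at the site. For sufficiently large $\Re\zeta$ the law has a square integrable density with respect to $P_h$, so the corresponding mean of $g$ can be estimated at the parametric rate. For slightly negative $\Re\zeta$ that mean remains bounded. The value $g(x)$ can thus be recovered by analytic continuation.

We split the retained data into three groups of size $N+1=\lfloor n'/3\rfloor$. From the first group we compute the sample mean $\hat y$ and the unbiased sample covariance $\hat A$ of the $Z_j$. Let $V$ be the span of the eigenvectors of $\hat A$ with eigenvalues $\hat a_j\ge1/N$. Write $d=\dim V$, $\Pi$ for the orthogonal projection onto $V$, and $\Lambda$ for the restriction of $\hat A$ to $V$. From the second group we compute the unbiased sample covariance $\tilde\Sigma$ of the $\Pi Z_j$, and set $\Theta=\{1-(d+1)/N\}\tilde\Sigma^{-1}$. Operators on $V$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex arguments.

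Fix tuning parameters $u\in(0,1)$ and $c\in[1/2,1]$. Put
\[
r_\zeta=(\Lambda/4)^{\zeta/2},\qquad \rho_\zeta=(\Lambda/4)^{c\zeta},\qquad \hat m_\zeta=\hat y-r_\zeta\hat y.
\]
For $\Re\zeta=u$ define $b_\zeta=-\Theta r_\zeta\hat y$, $B_\zeta=\Lambda^{-1}\rho_\zeta(I-\rho_\zeta)^{-1}$ and the kernel
\[
W_\zeta(Z)=\exp\big\{\langle b_\zeta,Z\rangle-\tfrac12\langle Z-\hat m_\zeta,B_\zeta(Z-\hat m_\zeta)\rangle\big\}.
\]
Let $\hat F(\zeta)$ be the projection of $\sum_jW_\zeta(Z_j)Y_j^*/\sum_jW_\zeta(Z_j)$ onto the complex disc of radius $L$. The sums run over the third group, and a ratio with zero denominator is read as zero. Our estimator is
\begin{equation}\label{est}
\hat g_{u,c}(x)=\Re\frac1{2\pi i}\int_{\Re\zeta=u}\hat F(\zeta)\,k_N(\zeta)\,d\zeta,\qquad k_N(\zeta)=N^{\zeta/2}e^{\zeta^2}/\zeta.
\end{equation}
Vertical lines are oriented upwards. We put $\hat g_{u,c}(x)=0$ if $N<8$, $d>N/2$ or $\|\hat A\|>2$.

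To choose the parameters from the data, let $m_n=\lceil\log L\rceil$. For $u\in\{1/m_n,\ldots,1-1/m_n\}$ let ${\cal I}_u$ be the closed interval with centre $\hat g_{u,1/(1+u)}(x)$ and radius $n^{(u-1)/2+1/m_n}$. Take the smallest grid point $\hat u$ with $\bigcap_{u\ge\hat u}{\cal I}_u\ne\emptyset$, and define $\hat g(x)$ as the midpoint of this intersection. Apart from $x$, this estimator depends only on $\delta$ and $\bar\theta$.

\section{General Asymptotic Upper Bound}\label{GAUB}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $E_h$ for integration over $Z\sim P_h$. Put
\[
\nu=\min\{2cu,\,1-c(1-u)\},\qquad D=1+\tr A^\nu+\|A^{(u-1)/2}y\|^2.
\]
Throughout this section we assume that
\begin{equation}\label{cond}
p<1,\qquad 1/L\le u\le1-1/L,\qquad D\le L,\qquad \log(1/\pi_h)\le L/2.
\end{equation}
Constants $C$ may change from line to line but do not depend on $n,g,u,c,\zeta$. All assertions are for sufficiently large $n$, uniformly in $g,u,c,\zeta$. By Chebyshev's inequality, $N\ge n\pi_h/8\ge\sqrt n/8$ with probability $1-O(n^{-1/2})$. In the lemmas we condition on such a value of $N$.

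Let $g^*(Z)=(g1_{\cal N})(x+\sqrt hZ)$. Let $G$ be its Taylor polynomial at zero of degree $K-1$, where $K=\lceil L\rceil$, extended to complex arguments. For a complex vector $m$ and a complex symmetric trace class operator $\Omega$, define the formal Gaussian mean
\[
\Phi(m,\Omega)=\sum_{k\ge0}\frac1{2^kk!}\big\{\tr(\Omega\nabla^2)\big\}^kG(m).
\]
This is a polynomial in $(m,\Omega)$ with $\Phi(0,0)=g(x)$. We measure distances between pairs by $\|m-m'\|+\|\Omega-\Omega'\|_1$.

\begin{lem}\label{L1}
For each fixed $C_0$, the function $\Phi$ is bounded by $C$ and $C$-Lipschitz on
\[
{\cal C}=\{(m,\Omega):\|m\|^2\le C_0L,\ \|\Omega\|_1\le C_0L,\ \|\Omega\|\le C_0\}.
\]
Moreover, $E_hG^4\le C$ and $E_h|g^*-G|^2\le n^{-4}$.
\end{lem}

The quantity estimated by $\hat F$ is the entire function
\[
F(\zeta)=\Phi(m^0_\zeta,\Omega^0_\zeta),\qquad m^0_\zeta=y-r_\zeta\hat y,\qquad\Omega^0_\zeta=A-\rho_\zeta\hat A.
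\]

\begin{lem}\label{L2}
For a suitable $C_0$ there is an event ${\cal E}_1$, determined by the first group and of probability at least $1-CL^{-3}$, on which $(m^0_\zeta,\Omega^0_\zeta)\in{\cal C}$ for $u-1\le\Re\zeta\le u$, and
\[
|F(0)-g(x)|\le L^CN^{(u-1)/2}.
\]
\end{lem}

On ${\cal E}_1$, the residue theorem shows that $\hat g_{u,c}(x)-g(x)=\Re({\cal B}_1+{\cal B}_2+{\cal V})$, where
\begin{equation}\label{dec}
{\cal B}_1=F(0)-g(x),\quad
{\cal B}_2=\frac1{2\pi i}\int_{\Re\zeta=u-1}Fk_N\,d\zeta,\quad
{\cal V}=\frac1{2\pi i}\int_{\Re\zeta=u}(\hat F-F)k_N\,d\zeta.
\end{equation}
The first two terms are controlled by Lemmas \ref{L1} and \ref{L2}. For ${\cal V}$ we need the normalized kernel $w_\zeta=W_\zeta/E_hW_\zeta$. Given numbers $\tilde\lambda_j\in(0,1/2]$, put
\begin{equation}\label{psi}
\psi(u;\tilde\lambda)=\sum_j\Big\{-\frac12\log(1-\tilde\lambda_j^{2u})+\frac{z_j^2}{\lambda_j}\cdot\frac{\tilde\lambda_j^u}{1+\tilde\lambda_j^u}\Big\}.
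\end{equation}

\begin{lem}\label{L3}
There is an event ${\cal E}\subset{\cal E}_1$, determined by the first two groups and of probability at least $1-CL^{-3}$, on which the following holds for $\Re\zeta=u$.
\begin{itemize}
\item[(a)] $E_hw_\zeta G=\Phi(m_\zeta,\Omega_\zeta)$ for a pair whose distance $\Delta_\zeta$ from $(m^0_\zeta,\Omega^0_\zeta)$ satisfies $E1_{\cal E}\Delta_\zeta\le L^CN^{-1/2}$.
\item[(b)] $E_h|w_\zeta|^2\le Ce^\Psi$ with $\Psi=CD/u$. If $c=1$, one may instead take $\Psi=\psi(u;(a_j/2)_j)$.
\end{itemize}
\end{lem}

These lemmas lead to the general bound.

\begin{theo}\label{T1}
Under (\ref{cond}), with $\Psi$ as in Lemma \ref{L3},
\[
\sup_{g\in{\cal G}_\theta}P\big[|\hat g_{u,c}(x)-g(x)|^2>L^C(n\pi_h)^{u-1}e^\Psi\big]\le CL^{-2}.
\]
\end{theo}

\section{Optimal Convergence Rates}\label{PCR}

We say that an estimator $\tilde g$ \emph{attains} $\kappa>0$ if
\[
\sup_{g\in{\cal G}_\theta}P\big[|\tilde g(x)-g(x)|^2>n^{-\kappa}\big]\to0.
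\]
All lower bounds refer to $N(0,\sigma^2)$ errors independent of the covariates. They apply to arbitrary estimators, which may be randomized and may use the covariate distribution.

\begin{prop}\label{P1}
There is $c_0>0$ such that, for every $n$ and every estimator $\tilde g$, some polynomial $g\in{\cal G}_\theta$ of degree at most two satisfies
\[
P\Big[|\tilde g(x)-g(x)|^2\ge c_0\Big(\sum_j\frac{z_j^2}{1+n\lambda_j}+\sup_{J\ge1}\min\{J^2\lambda_J^2,J/n\}\Big)\Big]\ge\frac14.
\]
\end{prop}

The two terms correspond to the two entries of (\ref{kappa}). Our main result is that nothing else affects the exponent below the critical Gevrey order.

\begin{theo}\label{T2}
Let $X_1\sim N(\mu,\Gamma)$, and let $x\in L_2([0,1])$ be arbitrary.
\begin{itemize}
\item[(a)] If $(2\theta-1)\max\{p,1-q\}<1$, the data-driven estimator $\hat g$ attains every $\kappa\in(0,\kappa^*)$.
\item[(b)] No estimator attains any $\kappa>\kappa^*$.
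\item[(c)] If $(2\theta-1)\max\{p,1-q\}>1$, no estimator attains any $\kappa>0$.
\end{itemize}
\end{theo}

In particular, for $\theta\le1$, a polynomial rate exists if and only if $p<1$ and $q>0$. For $\theta>1$ we leave the case $(2\theta-1)\max\{p,1-q\}=1$ open.

\begin{ex}
For $P$-almost every $x$ we have $q=1-p$ and hence $\kappa^*=1-p$. If $\lambda_j\asymp j^{-a}$ with $a>1$, and $z_j^2\asymp j^{-1-2t}$ with $t>0$, then
\[
\kappa^*=\min\{2t/a,\ (2a-2)/(2a-1)\}.
\]
For Brownian motion and $\theta<3/2$, the exponent is $1/2$ at almost every path and $2/3$ on the Cameron--Martin space. If $z_j^2\le C\lambda_j$ and $\sum_j\exp(Cj^\gamma)\lambda_j<\infty$, as in \cite{JKMP25}, then $p=0$ and $q=\kappa^*=1$, whatever $\gamma>0$ is.
\end{ex}

In the last case one may ask for the size of the factor that separates the rate from $1/n$. Assume that, for some $\beta,\gamma>0$ and $b_0\in[0,\infty)$,
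\begin{equation}\label{expo}
\log(1/\lambda_j)\sim\beta j^\gamma,\qquad \frac1J\sum_{j\le J}z_j^2/\lambda_j\to b_0.
\end{equation}
Here $b_0=0$ at $x=\mu$, and $b_0=1$ for $P$-almost every $x$. Put $\ell_n=L^{1/(1+\gamma)}$ and
\[
I_\gamma=\int_0^\infty\Big\{-\frac12\log(1-e^{-2t^\gamma})+\frac{b_0}{1+e^{t^\gamma}}\Big\}dt,\qquad
s_*=(I_\gamma/\gamma)^{\gamma/(1+\gamma)}\beta^{-1/(1+\gamma)}.
\]

\begin{theo}\label{T3}
Under (\ref{expo}), for every $\theta\ge0$, the minimax rate of the squared error is
\[
n^{-1}\exp\big\{\big((1+\gamma)s_*+o(1)\big)(\log n)^{1/(1+\gamma)}\big\}.
\]
Precisely, the quantity $\sup_{g\in{\cal G}_\theta}P[n|\tilde g(x)-g(x)|^2>e^{t\ell_n}]$ tends to zero if $t>(1+\gamma)s_*$ and $\tilde g=\hat g_{u,1}$ with $u=s_*\ell_n/L$. If $t<(1+\gamma)s_*$, its lower limit is at least $1/4$ for every estimator.
\end{theo}

Unlike Theorem \ref{T2}, this result uses a tuning parameter that depends on $\beta,\gamma,b_0$.

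Finally we relax Gaussianity for the class ${\cal G}_0$. Let $\check g(x)=\sum_jv_jY_j$, where the weights vanish for $X_j\notin{\cal N}$ and minimize the strictly convex criterion
\[
{\cal R}(v)=\sup_{g\in{\cal G}_0}\Big|\sum_jv_jg(X_j)-g(x)\Big|^2+\sigma^2\sum_jv_j^2.
\]

\begin{theo}\label{T4}
Let $\theta=0$. Suppose that the law $P_X$ of $X_1$ satisfies $P_X\ge c_0P$ on the Borel subsets of ${\cal N}$, for some $c_0>0$ and some $P=N(\mu,\Gamma)$ with $p\le1/2$. Then $\check g$ attains every $\kappa\in(0,\kappa^*)$. If also $P_X\le CP$ on ${\cal N}$, no estimator attains any $\kappa>\kappa^*$.
\end{theo}

An example is the diffusion $dX(t)=f'(X(t))dt+dW(t)$, $X(0)=0$, with $f,f',f''$ bounded and continuous. By the formulas of Girsanov and It\^o, its density with respect to Wiener measure is bounded above and away from zero.

\section{Proofs}\label{Proofs}

\begin{proof}[Proof of Lemma \ref{L1}]
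Let $\eta_n=C(L\log L)^{-1/2}$ with $C$ large. By (\ref{class}) and the choice of $h$, the part of $G$ of degree $k$ is given by a multilinear form whose complexification has norm at most $M\eta_n^k$. We have
\begin{equation}\label{rem}
|g^*(Z)-G(Z)|\le MK(\eta_n\|Z\|)^K.
\end{equation}
For $\sqrt h\|Z\|<\delta$ this is Taylor's formula. Otherwise $g^*(Z)=0$ and $\eta_n\|Z\|\ge1$, and we bound $G$ term by term.

For $(m,\Omega)\in{\cal C}$, write $\Omega=\sum_{l=0}^3i^l\Omega_l$, using the positive and negative parts of its real and imaginary parts. Let $\xi=\sum_le^{i\pi l/4}\xi_l$ with independent $\xi_l\sim N(0,\Omega_l)$. Wick's formula gives $\Phi(m,\Omega)=EG(m+\xi)$. By Gaussian concentration,
\[
(E\|\xi_l\|^k)^{1/k}\le\|\Omega\|_1^{1/2}+C(k\|\Omega\|)^{1/2}.
\]
Hence $E\|m+\xi\|^k\le(C\sqrt L)^k$ for $k\le4K$. As $\eta_n\sqrt L\to0$, the norms of $G$, $G'$ and $G''$ at $m+\xi$ have bounded fourth moments. The derivative of $\Phi$ in the direction $(\dot m,\dot\Omega)$ is
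\[
E\big\{G'(m+\xi)\dot m+\tfrac12\tr(G''(m+\xi)\dot\Omega)\big\}.
\]
Since ${\cal C}$ is convex, the first claim follows. By (\ref{cond}), the same moment bounds apply to $(y,A)$. They give $E_hG^4\le C$ and, with (\ref{rem}), $E_h|g^*-G|^2\le M^2K^2(C/\log L)^K\le n^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Fix $p_0\in(p,1)$ and put
\[
\epsilon=N^{(p_0-1)/4},\quad\tau=1/(NL),\quad A_\tau=A+\tau,\quad\hat A_\tau=\hat A+\tau,\quad\Delta=A-\hat A.
\]
Note that $\epsilon$ is smaller than every power of $1/L$. By (\ref{ay}),
\[
d_\tau:=\tr(AA_\tau^{-1})\le(h\tau)^{-p_0}\tr\Gamma^{p_0}\le L^CN\epsilon^4.
\]
The operator $\hat A$ is distributed as the average of $N$ independent copies of $\xi\otimes\xi$, where $\xi\sim N(0,A)$. We use the following result of \cite{KL17}: for such a Gaussian sample covariance, with population covariance $\Sigma_0$ and $\|\Sigma_0\|\le1$, the expected error in operator norm is at most
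\begin{equation}\label{KL}
C\{(\tr\Sigma_0/N)^{1/2}+\tr\Sigma_0/N\}.
\end{equation}
Also, for bounded deterministic $T$, Gaussian fourth moments give $E\|\Delta T\|_2^2\le3\tr A\,\tr(T^\top AT)/N$.

To bound the trace norm, let $\Pi_0$ project onto the $\varphi_j$ with $a_j\ge1/N$. Then $\|\Delta\|_1\le2\|\Delta\Pi_0\|_1+\tr\{\Pi_0^\perp(A+\hat A)\}$ and $E\|\Delta\varphi_j\|\le(3La_j/N)^{1/2}$. Since $\nu\le(1+u)/2$,
\begin{equation}\label{minsum}
\sum_j\min\{a_j,(a_j/N)^{1/2}\}\le N^{(u-1)/2}\tr A^{(1+u)/2}\le LN^{(u-1)/2}.
\end{equation}
Thus $E\|\Delta\|_1\le L^CN^{(u-1)/2}$. By Markov's inequality, the event ${\cal E}_1$ on which
\begin{gather}
\|A_\tau^{-1/2}\Delta A_\tau^{-1/2}\|\le\epsilon,\qquad\|A_\tau^{-1/2}(\hat y-y)\|\le\epsilon,\label{ev1}\\
\|\hat y-y\|+\|\Delta A_\tau^{(\nu-1)/2}\|_2\le L^CN^{-1/2},\qquad\|\Delta\|_1\le L^CN^{(u-1)/2}\label{ev2}
\end{gather}
has probability at least $1-CL^{-3}$.

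On ${\cal E}_1$ we have $(1-\epsilon)A_\tau\le\hat A_\tau\le(1+\epsilon)A_\tau$. By the min--max principle,
\begin{equation}\label{eig}
\|\hat A\|\le2,\qquad\hat a_j\le(1+3\epsilon)a_j\quad(j\le d),\qquad d\le2d_\tau.
\end{equation}
Let $f$ be positive and operator monotone on $(0,\infty)$, so that $f(ts)\le tf(s)$ for $t\ge1$. As $\hat A_\tau\le(1+1/L)\Lambda$ on $V$,
\begin{equation}\label{mono}
\Pi f(\Lambda)^{-1}\Pi\le(1+1/L)f(\hat A_\tau)^{-1}\le(1+2/L)f(A_\tau)^{-1}.
\end{equation}
The powers $s^t$, $0\le t\le1$, are operator monotone \cite{Bh97}. Taking $f(s)=s^{1-u}$, and using $\hat A_\tau\le2/N$ on $V^\perp$, we get
\begin{equation}\label{src}
\|\Lambda^{(u-1)/2}\Pi\hat y\|^2\le CD,\qquad\|\Pi^\perp\hat y\|^2\le CDN^{u-1}.
\end{equation}
For $u-1\le\Re\zeta\le u$ it follows that $\|r_\zeta\hat y\|^2\le CD$. Moreover $|\rho_\zeta\Lambda|\le4(\Lambda/4)^\nu$, and $\tr\Lambda^\nu\le2D$ by (\ref{eig}). Hence $(m^0_\zeta,\Omega^0_\zeta)\in{\cal C}$.

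Finally, Lemma \ref{L1} gives
\[
|F(0)-g(x)|\le C\big(\|y-\hat y\|+\|\Pi^\perp\hat y\|+\|\Delta\|_1+\|\Pi^\perp\hat A\|_1\big).
\]
Lidskii's inequality $\sum_j|\hat a_j-a_j|\le\|\Delta\|_1$ yields $\|\Pi^\perp\hat A\|_1\le\sum_j\min\{a_j,1/N\}+\|\Delta\|_1$. Now apply (\ref{minsum}), (\ref{ev2}) and (\ref{src}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
We condition on a first group in ${\cal E}_1$ and drop the index $\zeta$. On $V$ put
\[
\Sigma=\Pi A\Pi,\qquad\Delta_0=\Lambda^{-1/2}\Delta\Lambda^{-1/2},\qquad T=\Lambda^{1/2}(I+\Delta_0)^{1/2}.
\]
Then $TT^\top=\Sigma$, and $\|\Delta_0\|\le2\epsilon$ by (\ref{ev1}). The matrix $\Xi=T^\top\Theta T-I$ equals $(N-d-1){\cal W}^{-1}-I$, where ${\cal W}$ is standard Wishart with $N$ degrees of freedom. By (\ref{KL}) and (\ref{eig}), the event ${\cal E}={\cal E}_1\cap\{\|\Xi\|\le\epsilon\}$ has the stated probability.

The inverse Wishart moment formulas \cite{vR88} state that $\Xi$ is centred, with diagonal variances $2/(N-d-3)$ and off-diagonal variances $(N-d-1)/\{(N-d)(N-d-3)\}$. The entries of a column are uncorrelated, by sign symmetry. Orthogonal invariance therefore gives, for any fixed operator ${\cal L}$ and vector $t$,
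\begin{equation}\label{wish}
E\|{\cal L}\Xi t\|^2\le C\|{\cal L}\|_2^2\|t\|^2/N.
\end{equation}

\emph{Step 1: the weighted law.} Put $e=y+Ab-\hat m$ and
\begin{gather*}
S=(B^{-1}+\Sigma)^{-1}=\Lambda^{-1/2}(\rho^{-1}+\Delta_0)^{-1}\Lambda^{-1/2},\\
\tilde\rho=T^\top ST=(I+\Delta_0)^{1/2}(I+\rho\Delta_0)^{-1}\rho\,(I+\Delta_0)^{1/2}.
\end{gather*}
Since $\|\rho\|\le2^{-u/2}\le1-u/4$, we have $\|\tilde\rho-\rho\|\le C\epsilon$ and $\|\tilde\rho\|\le1-u/5$.

The vector $U=T^{-1}\Pi(Z-y)$ is standard normal. With ${\cal L}=A\Pi(T^\top)^{-1}$ we have $Z=y+{\cal L}U+\xi'$, where $\xi'\sim N(0,A-{\cal L}{\cal L}^\top)$ is independent of $U$. The quadratic part of $\log W$ is $-U^\top T^\top BTU/2$. Moreover $I+T^\top BT=(I-\tilde\rho)^{-1}$, and hence
\[
I+2\Re(T^\top BT)=(I-\tilde\rho)^{-1}(I-\tilde\rho\tilde\rho^*)(I-\tilde\rho^*)^{-1}>0.
\]
So $W$ is square integrable. Gaussian integration gives $E_hW\ne0$ and
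\begin{equation}\label{gen}
E_h\,w\,e^{t^\top U-t^\top t/2}=e^{t^\top\omega-t^\top\tilde\rho t/2},\qquad\omega=T^\top b-\tilde\rho T^{-1}\Pi e.
\end{equation}
Thus $Z$ has, under $w\,dP_h$, the moments of the formal Gaussian law with parameters
\[
m=y+{\cal L}\omega=\hat m+(I-AS)e,\qquad\Omega=A-ASA.
\]
This gives $E_hwG=\Phi(m,\Omega)$, first for finite-dimensional projections of $Z$ and then by passing to the limit.

\emph{Step 2: the distance.} From $(\Lambda\rho^{-1}+\Pi\Delta\Pi)S=\Pi$ we obtain $AS=\rho+(I-\rho)\Delta S$. Together with its transpose, this yields
\[
ASA=\rho\hat A+\rho\Delta+(I-\rho)\Delta\rho+(I-\rho)\Delta S\Delta(I-\rho).
\]
Hence $\|\Omega-\Omega^0\|_1\le3\|\Delta\rho\|_1+4\|\Delta S\Delta\|_1$. By (\ref{ev2}) and (\ref{mono}) we have $\|\Delta\Lambda^{(\nu-1)/2}\|_2\le L^CN^{-1/2}$. Since $|\rho|\le\Lambda^{\nu/2}$,
\[
\|\Delta\rho\|_1\le\|\Delta\Lambda^{(\nu-1)/2}\|_2\,\|\Lambda^{1/2}\|_2\le L^CN^{-1/2}.
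\]
Next, $S={\cal J}(I+\rho^{1/2}\Delta_0\rho^{1/2})^{-1}{\cal J}$ with ${\cal J}=\Lambda^{-1/2}\rho^{1/2}$. As $\Lambda\ge1/N$,
\[
\|\Delta{\cal J}\|_2\le L^CN^{\nu/4-1/2},\qquad\|{\cal J}\|\le N^{1/2-\nu/4}.
\]
Therefore $\|\Delta S\Delta\|_1\le L^CN^{-1/2}$ and $\|\Delta S\|\le L^C$. The latter bound implies $\|m-m^0\|\le L^C\|e\|+\|\hat y-y\|$.

Put $v=r\hat y$. By (\ref{src}), $\|T^{-1}v\|^2\le CD$. Since $\Pi{\cal L}=T$,
\begin{equation}\label{e}
e=(y-\hat y)-{\cal L}\Xi T^{-1}v-\Pi^\perp{\cal L}T^{-1}v.
\end{equation}
Here $\|{\cal L}\|_2^2\le\tr A\le L$ and $\|\Pi^\perp{\cal L}\|^2\le\|\Pi^\perp A\Pi^\perp\|\le4/N$. Now (\ref{ev2}) and (\ref{wish}) give $E\|e\|\le L^CN^{-1/2}$, which proves (a).

\emph{Step 3: the second moment.} The left side of (\ref{gen}) is the generating function of the Hermite coefficients of $w$. By Parseval's identity, in the form of Bargmann's isometry \cite{B61},
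\[
E_h|w|^2=\pi^{-d}\int_{\mathbb C^d}\big|e^{t^\top\omega-t^\top\tilde\rho t/2}\big|^2e^{-\|t\|^2}dt
=\det(I-\tilde\rho\tilde\rho^*)^{-1/2}e^{Q(\tilde\rho,\omega)},
\]
where $Q(\tilde\rho,\omega)=\Re\{\omega^*(I-\tilde\rho\tilde\rho^*)^{-1}(\omega-\tilde\rho\bar\omega)\}$.

By (\ref{eig}), the $j$th singular value of $\tilde\rho$ is at most $(1+C\epsilon)(\hat a_j/4)^{cu}\le(a_j/2)^{cu}$. So the logarithm of the determinant factor is at most
\[
-\frac12\sum_j\log\{1-(a_j/2)^{2cu}\}\le CD/u.
\]
Let $\omega_0=-\Lambda^{-1/2}v$. We have $T^\top b=-(I+\Xi)T^{-1}v$ and, by (\ref{e}), $T^{-1}\Pi e=T^{-1}\Pi(y-\hat y)-\Xi T^{-1}v$. With (\ref{ev1}) and (\ref{mono}), this gives $\|\omega-\omega_0\|\le C\epsilon\sqrt L$ on ${\cal E}$. Since $u\ge1/L$, it follows that $|Q(\tilde\rho,\omega)-Q(\rho,\omega_0)|\le L^C\epsilon\le1$. In the eigenbasis of $\Lambda$,
\[
Q(\rho,\omega_0)=\sum_{j\le d}\frac{\hat y_j^2}{\hat a_j}\cdot\frac{|r_j|^2-\Re(\bar\rho_jr_j^2)}{1-|\rho_j|^2}\le\frac{\|\omega_0\|^2}{1-\|\rho\|}\le CD/u.
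\]
If $c=1$, then $\rho_j=r_j^2$, and the sum equals $\sum_{j\le d}\hat y_j^2/f(\hat a_j)$ with $f(s)=s+4^us^{1-u}$. This function is operator monotone, and $\|f(A)^{-1/2}y\|^2\le D\le L$. By (\ref{mono}) and (\ref{ev1}),
\[
Q(\rho,\omega_0)\le(1+2/L)\big(\|f(A)^{-1/2}y\|+\epsilon\big)^2\le\sum_j\frac{y_j^2}{a_j}\cdot\frac{(a_j/4)^u}{1+(a_j/4)^u}+C.
\]
Together with (\ref{ay}), this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In (\ref{dec}), Lemmas \ref{L1} and \ref{L2} give $|{\cal B}_1|+|{\cal B}_2|\le L^CN^{(u-1)/2}$ on ${\cal E}$.

Fix $\zeta$ with $\Re\zeta=u$. Let $S_1$ and $S_0$ be the averages of $w_\zeta(Z_j)Y_j^*$ and $w_\zeta(Z_j)$ over the third group. By distinguishing whether $|S_0-1|\le1/2$ or not, we get
\[
|\hat F-F|\le CL\big(|S_1-F|+|S_0-1|\big).
\]
Given the first two groups, both averages have variance at most $Ce^\Psi/N$, and $S_0$ has mean one. By Lemma \ref{L1} and the Cauchy--Schwarz inequality, the mean of $S_1$ is within $Ce^{\Psi/2}n^{-2}$ of $\Phi(m_\zeta,\Omega_\zeta)$. If $\Delta_\zeta\le1$, then $|\Phi(m_\zeta,\Omega_\zeta)-F|\le C\Delta_\zeta$ by Lemma \ref{L1} with a larger $C_0$. Otherwise $|\hat F-F|\le2L\Delta_\zeta$ trivially.

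Hence $E1_{\cal E}|\hat F-F|\le L^Ce^{\Psi/2}N^{-1/2}$. The integral of $|k_N|$ along the line is at most $CLN^{u/2}$, so
\[
E1_{\cal E}|{\cal V}|\le L^Ce^{\Psi/2}N^{(u-1)/2}.
\]
Markov's inequality and $N\ge n\pi_h/8$ finish the proof.
\end{proof}

All lower bounds rest on the usual two-point argument. If $g_1\in{\cal G}_\theta$ and $Eg_1(X_1)^2\le\sigma^2/n$, the data laws under $g=0$ and $g=g_1$ have Kullback--Leibler divergence at most $1/2$. By Pinsker's inequality, every estimator satisfies
\begin{equation}\label{two}
\max_{g\in\{0,g_1\}}P\big[|\tilde g(x)-g(x)|\ge|g_1(x)|/2\big]\ge1/4.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
Put $\Upsilon_n=\sum_jz_j^2/(1+n\lambda_j)$. If $\Upsilon_n>0$, take
\[
g_1(v)=c_1\Upsilon_n^{-1/2}\sum_j\frac{z_j\langle v-\mu,\varphi_j\rangle}{1+n\lambda_j}.
\]
Its gradient has norm at most $c_1$, and $Eg_1(X_1)^2\le c_1^2/n$. For a small fixed $c_1$, (\ref{two}) applies with $g_1(x)^2=c_1^2\Upsilon_n$.

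Now fix $J$. If $\sum_{j\le J}z_j^2/\lambda_j>J/2$, then $\Upsilon_n\ge\min\{J\lambda_J,J/n\}/4$. This dominates a constant multiple of $\min\{J^2\lambda_J^2,J/n\}$, because $J\lambda_J\le\tr\Gamma$. Otherwise take
\[
g_1(v)=c_1\min\{\lambda_J,(nJ)^{-1/2}\}\sum_{j\le J}\big(\langle v-\mu,\varphi_j\rangle^2/\lambda_j-1\big).
\]
On ${\cal N}$, this function and its two nonzero derivatives are bounded by $Cc_1$. Moreover $Eg_1(X_1)^2\le2c_1^2/n$ and $g_1(x)^2\ge c_1^2\min\{J^2\lambda_J^2,J/n\}/4$. Apply (\ref{two}) to the best of these alternatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $0<\kappa<\kappa_1<\kappa^*$ and $u_1=1-\kappa_1$. Then $p<2u_1/(1+u_1)$ and $\kappa_1<q$. Choose $p_1\in(p,2u_1/(1+u_1))$ and $q_1\in(\kappa_1,q)$ such that $(2\bar\theta-1)\max\{p_1,1-q_1\}<1$. For $u\ge u_1$ and $c=1/(1+u)$ we have $\nu=2u/(1+u)>p_1$. By (\ref{pih}) and (\ref{ay}),
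\begin{equation}\label{Dbound}
D+\log(1/\pi_h)\le C\Big(1+h^{-p_1}\sum_j\lambda_j^{p_1}+h^{q_1-1}\sum_jz_j^2\lambda_j^{-q_1}\Big)\le L^{1-\eta}
\end{equation}
for some $\eta>0$. Since $L^{1-\eta}=o(L/m_n)$, Theorem \ref{T1} and a union bound show that, with probability $1-O(m_nL^{-2})$, we have $g(x)\in{\cal I}_u$ for all grid points $u\ge u_1$. On this event $\hat g(x)$ lies in the interval of the smallest such grid point. Thus
\[
|\hat g(x)-g(x)|\le2n^{-\kappa_1/2+2/m_n}\le n^{-\kappa/2}.
\]

(b) If $\kappa$ is attained, the bound in Proposition \ref{P1} is $O(n^{-\kappa})$. Use its second term with $n=\lceil1/(J\lambda_J^2)\rceil$, which tends to infinity with $J$. This gives $J\le Cn^{1-\kappa}$. Hence $\kappa<1$ and $J^{2-\kappa}\lambda_J^{2-2\kappa}\le C$. It follows that $p\le(2-2\kappa)/(2-\kappa)$, that is, $\kappa\le2(1-p)/(2-p)$. The first term gives $\sum_{\lambda_j\le1/n}z_j^2\le Cn^{-\kappa}$, and dyadic summation yields $q\ge\kappa$.

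(c) Here $\theta>1$ and $t:=1/(2\theta-1)<\max\{p,1-q\}$. Define $\pi_s$ by (\ref{pih}) for all $s>0$. If $s^t\log(1/\pi_s)$ were bounded as $s\to0$, we would have
\[
\#\{j:\lambda_j\ge s\}\le Cs^{-t},\qquad\sum_{\lambda_j\le s}z_j^2\le Cs^{1-t}.
\]
This would imply $\max\{p,1-q\}\le t$. Hence $s^t\log(1/\pi_s)\to\infty$ along some sequence $s\to0$.

Let $g_1(v)=\alpha\exp\{-\|v-x\|^2/(4s)\}$. On each finite-dimensional affine subspace, $g_1$ is a multiple, by a factor at most $\alpha$, of a translate of the characteristic function of $N(0,I/(2s))$. H\"older's inequality therefore gives $\|g_1^{(k)}\|\le\alpha(2s)^{-k/2}\sqrt{k!}$. Since
\[
\sup_k\,\xi^k/(k!)^{\theta-1/2}\le\exp\{(\theta-1/2)\xi^{2t}\},\qquad\xi>0,
\]
we have $g_1\in{\cal G}_\theta$ for $\alpha=\min\{M,\sigma\}\exp(-Cs^{-t})$. With $n=\lfloor1/\pi_s\rfloor$ we get $Eg_1(X_1)^2=\alpha^2\pi_s\le\sigma^2/n$, whereas $g_1(x)=\alpha=n^{-o(1)}$ along the sequence. Apply (\ref{two}).
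\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u=s\ell_n/L$ with fixed $s>0$. Suppose that $\tilde\lambda_j\le1/2$ and $\sup_j|\log(\tilde\lambda_j/\lambda_j)|=O(\log L)$. We claim that
\begin{equation}\label{riem}
\psi(u;\tilde\lambda)/\ell_n\to\phi(s):=I_\gamma(\beta s)^{-1/\gamma}.
\end{equation}
The indices $j\le(\log L)^{2/\gamma}$ contribute $(\log L)^{O(1)}$ to (\ref{psi}). For the other indices, $\log(1/\tilde\lambda_j)=(1+o(1))\beta j^\gamma$ uniformly. The summands are monotone in $\tilde\lambda_j$, so we may enclose them between the corresponding terms with $\tilde\lambda_j=\exp\{-(1\pm\eta)\beta j^\gamma\}$, for any small $\eta>0$. Summation by parts replaces $z_j^2/\lambda_j$ by its Ces\`aro limit $b_0$. What remains are Riemann sums of monotone integrable functions, with mesh of order $u^{1/\gamma}=s^{1/\gamma}/\ell_n$. This proves (\ref{riem}). Note that $\phi(s_*)=\gamma s_*$ and $-\phi'(s)=(s_*/s)^{1+1/\gamma}$.

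For the upper bound take $s=s_*$, $c=1$ and $\tilde\lambda_j=a_j/2$. Then $\nu=u$, and the same summation gives $D=O(\ell_n)$. Also $p=0$, and $\log(1/\pi_h)=(\log L)^{O(1)}$ by (\ref{pih}). Theorem \ref{T1} thus bounds the squared error by $n^{-1}\exp\{(s_*+\phi(s_*)+o(1))\ell_n\}$.

For the lower bound take $s>s_*$ and $\tilde\lambda_j=\lambda_j/L^3$. For finitely supported multi-indices $\alpha$, let $H_\alpha$ be the Hermite polynomials in the scores $\langle v-\mu,\varphi_j\rangle/\sqrt{\lambda_j}$, orthonormal under $P$. Put $\chi(\alpha)=\sum_j\alpha_j\log(1/\tilde\lambda_j)$. Mehler's formula reads
\[
\sum_\alpha H_\alpha(x)^2e^{-u\chi(\alpha)}=e^{\psi(u;\tilde\lambda)}.
\]
Normalize these summands to a probability distribution on the multi-indices. By (\ref{riem}), the logarithmic moment generating function of $\ell_n\chi/L$ at $t$, divided by $\ell_n$, converges to $\phi(s-t)-\phi(s)$ for $|t|<s$. Chernoff's bound then gives $\chi/L\to-\phi'(s)<1$ in probability. Choose $\eta>0$ with $-\phi'(s)<1-\eta$, and let ${\cal A}=\{\alpha:\chi(\alpha)\le(1-\eta)L\}$. We conclude that
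\[
{\cal S}:=\sum_{\alpha\in{\cal A}}H_\alpha(x)^2\ge\exp\{(\phi(s)-s\phi'(s)-o(1))\ell_n\}.
\]
Also $\#{\cal A}\le e^{uL}\prod_j(1-\tilde\lambda_j^u)^{-1}=e^{O(\ell_n)}$. Define
\[
g_1=\sigma(n{\cal S})^{-1/2}\sum_{\alpha\in{\cal A}}H_\alpha(x)H_\alpha,
\]
so that $Eg_1(X_1)^2=\sigma^2/n$ and $g_1(x)^2=\sigma^2{\cal S}/n$.

It remains to check (\ref{class}). Every $\alpha\in{\cal A}$ has $|\alpha|\le L$, and the zeros of the $k$th Hermite polynomial lie in $[-2\sqrt k,2\sqrt k]$. Hence $H_\alpha$ equals $\prod_j(\lambda_j^{\alpha_j}\alpha_j!)^{-1/2}$ times a product of $|\alpha|$ affine functions. These have unit gradients and are bounded by $C\sqrt L$ on ${\cal N}$. For all $k$ we obtain, on ${\cal N}$,
\[
R^{-k}\|H_\alpha^{(k)}\|\le(CL)^{|\alpha|}\prod_j\lambda_j^{-\alpha_j/2}\le e^{\chi(\alpha)/2}\le n^{(1-\eta)/2}.
\]
The Cauchy--Schwarz inequality gives $R^{-k}\|g_1^{(k)}\|\le\sigma n^{-\eta/2}(\#{\cal A})^{1/2}\to0$. Thus $g_1\in{\cal G}_0\subset{\cal G}_\theta$ for large $n$. Apply (\ref{two}) and let $s\downarrow s_*$.
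\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For the lower bound, use the test functions of Proposition \ref{P1} multiplied by $1_{\cal N}$ and a small constant, and argue as in Theorem \ref{T2}(b).

Given the covariates, the mean squared error of $\check g(x)$ is at most $\min_v{\cal R}(v)$. It therefore suffices to exhibit weights, which may depend on $P$ and $P_X$, for which $E{\cal R}(v)^{1/2}$ is small enough.

Fix $\kappa\in(0,\kappa^*)$, $u=1-\kappa$ and $c=1/(1+u)$. Then (\ref{Dbound}) holds. Construct $w_\zeta$ with $(n,y,A,\Sigma^{-1})$ in place of $(N,\hat y,\hat A,\Theta)$. All inequalities defining ${\cal E}$ are then trivial, and $\Delta_\zeta=0$. By Lemmas \ref{L1}--\ref{L3} and the residue theorem, the function
\[
w=\Re\frac1{2\pi i}\int_{\Re\zeta=u}w_\zeta k_n(\zeta)\,d\zeta
\]
satisfies $E_hw^2\le n^{u+o(1)}$ and $\sup_g|E_hwG-g(x)|\le n^{-\kappa/2+o(1)}$.

Fix $t\in(1/2,1)$, so that $\tr A^t\le L$. Under $P_h$, the vector $\xi=A^{(t-1)/2}(Z-y)$ has the law $N(0,A^t)$. For large $C$, the set ${\cal K}=\{\|\xi\|\le C\sqrt L\}$ thus has $P_h({\cal K}^c)\le n^{-8}$. On ${\cal K}$ we have $\|Z\|\le C\sqrt L$. Consequently $X=x+\sqrt hZ\in{\cal N}$, and $|g^*-G|\le n^{-2}$ by (\ref{rem}).

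Viewed as a law of $X$, the measure $P_h$ has a density $f_h\le(c_0\pi_h)^{-1}$ with respect to $P_X$ on ${\cal N}$. Put $\tilde w=w1_{\cal K}f_h$ and $v_j=\tilde w(X_j)/n$. Using $E_hG^4\le C$ on ${\cal K}^c$, we obtain
\[
\varsigma^2:=E\tilde w(X_1)^2\le n^{u+o(1)},\qquad\sup_g|E\tilde wG-g(x)|\le n^{-\kappa/2+o(1)}.
\]
In particular $E\sum_jv_j^2\le n^{-\kappa+o(1)}$. It remains to bound $\sup_g|\mathbb G(0)|$, where
\[
\mathbb G(\zeta)=\frac1n\sum_{j=1}^n\tilde w(X_j)G_\zeta(Z_j)-E\tilde wG_\zeta,\qquad G_\zeta(Z)=G\big(y+A^{\zeta+(1-t)/2}\xi\big).
\]
On the strip $(t-1)/2\le\Re\zeta\le t-1/2$, the function $\mathbb G$ is continuous, and it is analytic in the interior. There $|G_\zeta|\le C$ on ${\cal K}$, and hence $E\sup_g|\mathbb G(\zeta)|\le C\varsigma$.

On the right boundary, expansion at $y$ gives $G_\zeta=\sum_k\langle T_k,\xi^{\otimes k}\rangle$. Since $\theta=0$, we have $\|G^{(k)}(y)\|\le C(R\sqrt h)^k$. The tensors $T_k$ therefore have Hilbert--Schmidt norm at most $C(R^2h\tr A^t)^{k/2}/k!$. Computing the variance of the Hilbert space valued averages of $\tilde w\,\xi^{\otimes k}$ gives
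\[
E\sup_g|\mathbb G(\zeta)|\le C\varsigma n^{-1/2}\sum_k\frac{(C^2hL\tr A^t)^{k/2}}{k!}\le\varsigma n^{-1/2+o(1)}.
\]
Apply the residue theorem to $\mathbb G(\zeta)n^{\zeta/t}e^{\zeta^2}/\zeta$. Both boundary lines contribute the same power of $n$, and
\[
E\sup_g|\mathbb G(0)|\le\varsigma\,n^{-(1-t)/(2t)+o(1)}.
\]
As $t$ can be taken arbitrarily close to $1/2$, we get $E\min_v{\cal R}(v)^{1/2}\le n^{-\kappa/2+o(1)}$. Since $\kappa<\kappa^*$ was arbitrary, Markov's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A93} Aizenberg, L. (1993). \emph{Carleman's Formulas in Complex Analysis}. Kluwer.
\bibitem{B61} Bargmann, V. (1961). On a Hilbert space of analytic functions and an associated integral transform, I. \emph{Comm. Pure Appl. Math.} 14, 187--214.
\bibitem{Bh97} Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.
\bibitem{CH06} Cai, T.T. and Hall, P. (2006). Prediction in functional linear regression. \emph{Ann. Statist.} 34, 2159--2179.
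\bibitem{D94} Donoho, D.L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.
\bibitem{FV06} Ferraty, F. and Vieu, P. (2006). \emph{Nonparametric Functional Data Analysis}. Springer.
\bibitem{HWZ26} Hoang, L.D., Wang, S. and Zech, J. (2026). Minimax operator learning for holomorphic maps between Hilbert spaces. arXiv:2610.07295.
\bibitem{IS05} Ingster, Yu.I. and Suslina, I.A. (2005). On estimation and detection of infinite-variable function. \emph{Zap. Nauchn. Sem. POMI} 328, 91--113.
\bibitem{JM26} Jiao, S. and McKeague, I.W. (2026). Neural network-based nonparametric functional regression under anchored tensor representation. arXiv:2612.04210.
\bibitem{JKMP25} Jirak, M., Kneip, A., Meister, A. and Pahl, M. (2025). Nonparametric local polynomial regression for functional covariates. arXiv:2504.05819.
\bibitem{KL17} Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 110--133.
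\bibitem{L90} Lepskii, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem{M12} Mas, A. (2012). Lower bound in regression for functional data by representation of small ball probabilities. \emph{Electron. J. Stat.} 6, 1745--1778.
\bibitem{M16} Meister, A. (2016). Optimal classification and nonparametric regression for functional data. \emph{Bernoulli} 22, 1729--1744.
\bibitem{PW19} Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{RWZ24} Reinhardt, N., Wang, S. and Zech, J. (2024). Statistical learning theory for neural operators. arXiv:2412.17582.
\bibitem{vR88} von Rosen, D. (1988). Moments for the inverted Wishart distribution. \emph{Scand. J. Statist.} 15, 97--109.
\bibitem{YM10} Yao, F. and M\"uller, H.-G. (2010). Functional quadratic regression. \emph{Biometrika} 97, 49--64.
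\end{thebibliography}

\end{document}
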